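\documentclass[aps,twocolumn,floatfix,tightenlines,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pref}{\Phi_{\rm ref}}

\begin{document}
\title{Optimal Neutrino Energy Reconstruction without an Event Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Neural networks can sharpen neutrino energy reconstruction in DUNE by up to a factor of two, but they inherit the errors of the event generator that labels their training data, and biases of order 10\% have been found.
Here, we show that the off-axis angle of a near detector event can take the place of its true energy.
We construct a loss function from measured quantities whose expectation equals the supervised loss, up to constants, for every interaction model and detector response.
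Its minimizer has the smallest rms energy error attainable by any algorithm, and a second loss of the same form reaches the Cram\'er--Rao bound on the oscillation parameters at large near detector exposure.
The construction is exact for a perfectly focused pion beam with any smooth positive spectrum, and we bound its error for other beams.
\end{abstract}

\maketitle

\textbf{Introduction.---}The long-baseline experiments DUNE~\cite{DUNE} and Hyper-Kamiokande~\cite{HK} aim to determine the leptonic $CP$ phase, the mass ordering, and the octant of $\theta_{23}$.
All three are encoded in the energy dependence of the oscillation probabilities.
The energy, however, must be inferred from a final state that is only partly visible, and the invisible part is difficult to model~\cite{Dolan}.

Machine learning helps with this inference~\cite{Baldi}.
Kopp, Machado, MacMahon, and Martinez-Soler~\cite{KMMM} found that a dense neural network (DNN) improves the energy resolution in liquid argon by up to a factor of two, which is worth 10--30\% in exposure.
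They also found that a DNN trained on NuWro events and applied to GENIE events is biased by about 10\%.
More recently, Ellis \emph{et al.}~\cite{Ellis} reduced the uncertainties in a disappearance analysis by 10--20\% by classifying events according to interaction type, again with generator labels.

Two other approaches avoid the generator.
Hackett \emph{et al.}~\cite{Hackett1,Hackett2} learn inclusive structure functions from near detector data, using the charged lepton only.
The PRISM technique~\cite{nuPRISM,NDCDR,Hasnip} combines data taken at several off-axis angles into ``virtual fluxes.''
These have been used in studies to predict far detector spectra, to extract cross sections~\cite{virtual}, and to calibrate a given energy estimator~\cite{NDCDR}.
Neither approach tells us how best to use the full final state.

Our goal is to obtain the best possible estimator for the interactions realized in nature, without knowing what they are.
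We will show that two virtual fluxes suffice to train it on data.
The principle that known mixtures can replace labels comes from weakly supervised classification~\cite{Natarajan,Dery,CWoLa}, and our loss has the form used in least-squares density ratio estimation~\cite{Kanamori}.
To our knowledge, it has not been applied to neutrino energy reconstruction.
We will then derive the optimal observable for a PRISM oscillation analysis, and finally bound the effect of flux errors.
All results are analytic.
The numerical examples evaluate our formulas for assumed inputs and are not forecasts for DUNE.

\textbf{Energy reconstruction from unlabeled events.---}Like Ref.~\cite{KMMM}, we consider a pure sample of $\nu_\mu$ charged current events.
Let $x$ be the record of an event, expressed relative to the local beam direction.
It may consist of the summed particle momenta used in Ref.~\cite{KMMM}, and it may include neutron-induced blips~\cite{blips} or any other feature.
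The cross section, efficiency, and detector response together define a function $R(x|E)\ge0$, which we treat as unknown.
Near detector events are Poisson distributed with intensity
\begin{align}
  \tau(\theta)\,\Phi(E,\theta)\,R(x|E),
  \label{eq:rate}
\end{align}
where $\Phi$ is the flux and $\tau$ is the exposure per unit off-axis angle $\theta$.
The essential assumption, shared with PRISM, is that $R$ does not depend on $\theta$.
We also assume that a cut on the visible energy removes neutrinos below an energy $E_1>0$.

Any weight $w(\theta)$ defines a virtual flux and an event density,
\begin{align}
  \Phi_w(E) &= \int\! d\theta\,\tau(\theta)\,w(\theta)\,\Phi(E,\theta), \notag\\
  n_w(x) &= \int\! dE\,\Phi_w(E)\,R(x|E).
\end{align}
For any function $g$, a weighted sum over the observed events then has the expectation
\begin{align}
  \mathbb{E}\sum_i w(\theta_i)\,g(x_i)=\int\! dx\; n_w(x)\,g(x).
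  \label{eq:campbell}
\end{align}

To judge an estimator $f(x)$, we choose a reference flux $\Pref$, for instance the on-axis flux, such that $\Pref R$ vanishes above an energy $E_2$.
We write $\av{\cdot}$ for the average over $(E,x)$ with density $\Pref R/Z$, where $Z$ is the normalization.
The loss of Ref.~\cite{KMMM} is, up to a factor, the mean squared fractional error
\begin{align}
  \sigma^2[f]=\big\langle(1-f/E)^2\big\rangle .
\end{align}
Let $\av{\cdot}_x$ be the average over $E$ at fixed $x$ with weight $\Pref R/E^2$, and define
\begin{align}
  m(x)=\frac1Z\int\! dE\,\frac{\Pref R}{E^2},\qquad
  \|g\|^2=\int\! dx\,m\,g^2 .
\end{align}
Then $\sigma^2[f]=\int dx\,m\,\av{(E-f)^2}_x$, and completing the square gives
\begin{align}
  \sigma^2[f]=\sigma_*^2+\|f-f_*\|^2,\qquad f_*(x)=\av{E}_x .
  \label{eq:pyth}
\end{align}
No algorithm can have an error below $\sigma_*\equiv\sigma[f_*]$.
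A DNN trained on simulated events converges to the $f_*$ of the generator, $f_{\rm MC}$, and retains the excess $\|f_{\rm MC}-f_*\|^2$ however many events are simulated.

This excess can be large.
Since $\av{f_*/E}=\|f_*\|^2=1-\sigma_*^2$, the Cauchy--Schwarz inequality implies
\begin{align}
  \|f-f_*\|\ge\big|\av{f/E}-1\big|-\sigma_*^2 .
  \label{eq:bias}
\end{align}
If $\sigma_*=10\%$, a mean bias of 10\% therefore forces $\sigma[f]\ge13.4\%$.

We now remove the generator.
Choose two bounded weights $a(\theta)$ and $b(\theta)$ such that
\begin{align}
  \Phi_a=\Pref/E^2,\qquad \Phi_b=\Pref/E
  \label{eq:match}
\end{align}
for $E\ge E_1$.
These conditions involve only the beam, and we solve them below.
We train the DNN on near detector data with the loss
\begin{align}
  L[f]=\sum_i\big[a(\theta_i)\,f(x_i)^2-2\,b(\theta_i)\,f(x_i)\big].
  \label{eq:loss}
\end{align}
Our main result is that, \emph{for every $R$ and every $f$,}
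\begin{align}
  \mathbb{E}\,L[f]=Z\,\big(\sigma^2[f]-1\big).
  \label{eq:main}
\end{align}
Indeed, by Eqs.~\eqref{eq:campbell} and \eqref{eq:match} the left side equals $\int dE\,dx\,\Pref R\,(f^2/E^2-2f/E)$.
\emph{The expected loss is thus minimized by the optimal estimator $f_*$ of the true interaction model, although no true energy enters the training.}
As $Z$ is the expected event count in the reference flux, evaluating $L$ on held-out events also measures the error of any estimator directly.

Training on a finite sample converges to this optimum.
Let $\hat f$ minimize $L$ on $N$ events among $M$ candidate networks, with outputs clipped to $[E_1,E_2]$.
Rescale the loss per event so that its mean is $\sigma^2[f]-1$, and let $C$ be the length of its range.
By Hoeffding's inequality~\cite{Hoeffding} and a union bound, all $M$ sample means lie within $C\sqrt{\ln(2M/\alpha)/2N}$ of their expectations with probability at least $1-\alpha$.
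In that case
\begin{align}
  \sigma^2[\hat f]\le\min_f\sigma^2[f]+C\sqrt{2\ln(2M/\alpha)/N}.
  \label{eq:hoeffding}
\end{align}
Sigmoidal networks are dense in $L^2$ of any finite measure on $\mathbb{R}^n$~\cite{Hornik}, and their parameters may be taken rational.
Enlarging the candidate set so as to exhaust these networks, with $\ln M/N\to0$, therefore gives $\sigma[\hat f]\to\sigma_*$ in probability.

It remains to find the weights.
They are especially simple for a \emph{scaling beam},
\begin{align}
  \Phi(E,\theta)=\Pref(E)\,G(E\theta).
  \label{eq:scaling}
\end{align}
This form holds at small angles, far from the source, if the decaying mesons have a spectrum $\propto E_P^{-\gamma}$ and transverse momenta $\vec p_T$ independent of their energy $E_P$.
To see this, note that a neutrino with energy fraction $\zeta$ and transverse momentum $\vec k_T$ relative to its parent has $E\vec\theta=\zeta\vec p_T+\vec k_T$.
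At fixed $E$, the decay variables are weighted by $\zeta^{\gamma-1}$, so the distribution of $E\theta$ does not depend on $E$.

Let the exposure be uniform on $0\le\theta\le\theta_{\max}$, and let $G(p)$ vanish for $p>E_1\theta_{\max}$.
With $G_k=\int dp\,p^kG(p)$, we have
\begin{align}
  \int\! d\theta\,\Phi=G_0\frac{\Pref}{E},\qquad
  \int\! d\theta\,\theta\,\Phi=G_1\frac{\Pref}{E^2}.
\end{align}
These are exactly the two fluxes required in Eq.~\eqref{eq:match}.
Up to a constant factor, the loss becomes
\begin{align}
  L[f]=\sum_i\Big[\frac{\theta_i}{\bar p}\,f(x_i)^2-2f(x_i)\Big],\qquad \bar p=\frac{G_1}{G_0},
  \label{eq:scalingloss}
\end{align}
and its minimizer is
\begin{align}
  f_*(x)=\bar p\,\big/\,\mathbb{E}[\theta\,|\,x].
\end{align}
\emph{In a scaling beam, the optimal energy estimator is a constant divided by the off-axis angle predicted from the event.}
The variable $\xi=E\theta/\bar p$ acts as label noise.
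It is independent of $(E,x)$, with mean 1 and variance $\kappa=G_0G_2/G_1^2-1$.

A power law is not needed for an exact solution.
Consider perfectly focused relativistic pions, viewed from a large distance.
A pion with Lorentz factor $\gamma_\pi$ emits a neutrino with~\cite{McDonald,Levy}
\begin{align}
  E=\tfrac12W(1+z),\qquad E\theta=p_0\sqrt{1-z^2},
\end{align}
where $p_0=29.8$~MeV, $W=2\gamma_\pi p_0$, and the rest-frame cosine $z$ is uniform on $[-1,1]$.
If the decays have spectrum $F(W)$, changing variables from $(W,z)$ to energy and solid angle gives
\begin{align}
  \Phi(E,\theta)=\frac{E^2}{2\pi p_0^2\,|z|}\sum_\pm\frac{1}{1\pm z}\,F\Big(\frac{2E}{1\pm z}\Big)
  \label{eq:pionflux}
\end{align}
for $E\theta<p_0$, and zero otherwise.

For $F\propto W^{-2}$ the sum does not depend on $z$.
We then recover Eq.~\eqref{eq:scaling} with $G(p)=(1-p^2/p_0^2)^{-1/2}$, so that
\begin{align}
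  \bar p=\frac{2p_0}{\pi}=19.0~\text{MeV},\qquad \kappa=\frac{\pi^2}{8}-1=0.23 .
  \label{eq:numbers}
\end{align}
The angle of a single event thus measures $1/E$ without bias and with a spread of 48\%.
DUNE's range $\theta_{\max}\simeq63$~mrad~\cite{LENS} covers the full decay cone for $E_1\ge0.48$~GeV.

For general spectra, the following holds.
\emph{Let $F$ be smooth, and positive on $[2E_1,2E_2]$.
Let $\tau$ be continuous and positive for $p_0/E_2\le\theta\le p_0/E_1$.
Then every smooth function $\psi(E)$ that vanishes above $E_2$ equals $\Phi_w(E)$ on $E\ge E_1$ for some bounded weight $w$.}

To prove this, set $t=p_0^2/E^2$ and $y=\theta^2$, and let $t_1$ and $t_2<t_1$ correspond to $E_1$ and $E_2$.
The sum in Eq.~\eqref{eq:pionflux} is smooth and even in $z$ for $|z|<1$, and is therefore a smooth function of $z^2=1-y/t$~\cite{Whitney}.
Hence $\Phi=K(t,y)/\sqrt{t-y}$, where $K$ is smooth on $t_2\le y\le t\le t_1$ and $K(t,t)=F(2E)/(\pi\sqrt t)>0$.
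We take $w=0$ unless $t_2\le y\le t_1$, so that $\Phi_w$ vanishes above $E_2$.
With $\beta(y)=\tau w/(2\theta)$, and $\psi$ regarded as a function of $t$, the remaining condition is
\begin{align}
  \int_{t_2}^{t}\! dy\,\frac{K(t,y)\,\beta(y)}{\sqrt{t-y}}=\psi(t).
  \label{eq:abel}
\end{align}

This is a generalized Abel equation, which we solve by the classical method~\cite{Gorenflo}.
Multiplying by $(t'-t)^{-1/2}$ and integrating over $t_2<t<t'$ gives
\begin{align}
  \int_{t_2}^{t'}\! dy\,\tilde K(t',y)\,\beta(y)&=\int_{t_2}^{t'}\!\frac{dt\,\psi(t)}{\sqrt{t'-t}}\equiv\Psi(t'), \notag\\
  \tilde K(t',y)&=\int_0^1\! d\zeta\,\frac{K\big(y+\zeta(t'-y),\,y\big)}{\sqrt{\zeta(1-\zeta)}} .
\end{align}
The kernel $\tilde K$ is smooth, and so is $\Psi$, because $\psi$ vanishes to all orders at $t_2$.
Differentiating, we find
\begin{align}
  \pi K(t',t')\,\beta(t')+\int_{t_2}^{t'}\! dy\,\partial_{t'}\tilde K(t',y)\,\beta(y)=\Psi'(t').
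\end{align}
This Volterra equation of the second kind has a continuous kernel, so its Neumann series converges to a continuous solution $\beta$.
Both steps can be reversed, since $\Psi(t_2)=0$ and the Abel transform is injective.
Thus $\beta$ solves Eq.~\eqref{eq:abel}, which completes the proof.
In particular, Eq.~\eqref{eq:match} has an exact solution for any smooth reference flux that is cut off smoothly at $E_2$.

The statistical cost of the missing labels can be much smaller than Eq.~\eqref{eq:hoeffding} suggests.
Take a scaling beam, and fit on data the last layer of a network, $f=\vec\omega\cdot\vec q(x)$, with $d$ fixed, linearly independent features $\vec q$.
Let $f_\infty$ be the best such estimator, and suppose that $r=f_\infty/E$ lies between 0 and 2.
Averages over the near detector sample are $\bar E\av{\,\cdot\,/E}$, where $\bar E=1/\av{1/E}$ is its mean energy.

The loss per event is $\xi f^2/E-2f$.
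Half its Hessian has mean $\bar EH$, with $H=\av{\vec q\,\vec q^{\,T}/E^2}$.
Half its gradient at $f_\infty$ is $(\xi r-1)\vec q$, which has mean zero and covariance
\begin{align}
  S&=\bar E\,\big\langle[\kappa r^2+(1-r)^2]\,\vec q\,\vec q^{\,T}/E\big\rangle \notag\\
   &\le(1+4\kappa)\,\bar E\,E_2\,H .
\end{align}
By the central limit theorem, the fit error $\delta\vec\omega$ has asymptotic covariance $H^{-1}SH^{-1}/(\bar E^2N)$.
The excess error is $\delta\vec\omega^{\,T}H\,\delta\vec\omega$, and the mean of its asymptotic distribution is
\begin{align}
  \frac{{\rm tr}(H^{-1}S)}{\bar E^2N}\le(1+4\kappa)\,\frac{E_2}{\bar E}\,\frac dN .
  \label{eq:cost}
\end{align}
The output layer of Ref.~\cite{KMMM} has $d=33$, counting the offset.
For $N=10^7$, $E_2/\bar E\le10$, and $\kappa$ from Eq.~\eqref{eq:numbers}, the bound is $6.4\times10^{-5}$.
This raises an error of 10\% to at most 10.04\%.

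\textbf{Impact on oscillation measurements.---}Even $f_*$ discards information, because it does not say how well each event is measured.
We can recover this information, again without labels, by extending the method of optimal observables~\cite{Atwood,Diehl,Brehmer} to the case of unknown $R$.

Let $\lambda$ be an oscillation parameter, and let $c(\theta;\lambda)$ be a PRISM weight whose virtual flux equals the oscillated far detector flux times its exposure.
For the focused beam, the preceding proof supplies such a weight on any energy window inside $[E_1,E_2)$, and we assume that the selected events lie in this window.
If both detectors have the same $R$, the far detector event density is $n_c(x)$.
For any observable $s(x)$, consider
\begin{align}
  T(\lambda)=\sum_{j\in\rm far}s(x_j)-\sum_{i\in\rm near}c(\theta_i;\lambda)\,s(x_i).
\end{align}
By Eq.~\eqref{eq:campbell}, $T$ has mean zero at the true $\lambda$, whatever $R$ and $s$ are.
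A poorly trained $s$ therefore costs precision but does not bias this condition, provided it was trained on independent events.

The variance of $T$ is $\int dx\,v\,s^2$, where $v=n_c+n_{c^2}$ includes the Poisson fluctuations of both detectors.
Its mean slope is $-\int dx\,n_{\dot c}\,s$, where $\dot c=\partial c/\partial\lambda$.
In large samples, the solution of $T(\lambda)=0$ thus has inverse variance
\begin{align}
  I[s]=\frac{\big(\int dx\,n_{\dot c}\,s\big)^2}{\int dx\,v\,s^2}\le I_*\equiv\int\! dx\,\frac{n_{\dot c}^2}{v}.
  \label{eq:info}
\end{align}
The bound is the Cauchy--Schwarz inequality, and it is attained by $s_*=n_{\dot c}/v$.

We learn $s_*$ from near detector data with the loss
\begin{align}
  L_{\rm osc}[s]=\sum_i\big[(c_i+c_i^2)\,s(x_i)^2-2\,\dot c_i\,s(x_i)\big],
  \label{eq:oscloss}
\end{align}
where $c_i=c(\theta_i;\lambda)$ is evaluated at a consistent preliminary estimate of $\lambda$.
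Equation~\eqref{eq:campbell} gives
\begin{align}
  \mathbb{E}\,L_{\rm osc}[s]=\int\! dx\,v\,(s-s_*)^2-I_* .
\end{align}
Moreover, $I[s]\ge-\mathbb{E}\,L_{\rm osc}[s]$, because $X^2/Y\ge2X-Y$ for $Y>0$.
The information lost through imperfect training is therefore at most the excess loss.

We can now compare with other analyses.
A PRISM fit with the same weights and bins $\mathcal B_k$ has information $I_{\rm bin}=\sum_k(\int_{\mathcal B_k}\! n_{\dot c})^2/\int_{\mathcal B_k}\! v$.
If $s_k$ is the $v$-weighted mean of $s_*$ in bin $k$, expanding the square shows that
\begin{align}
  I_*-I_{\rm bin}=\sum_k\int_{\mathcal B_k}\! dx\,v\,(s_*-s_k)^2\ge0 .
  \label{eq:gain}
\end{align}
This covers bins in the DNN energy of Ref.~\cite{KMMM}, the event classes of Ref.~\cite{Ellis}, bins in lepton kinematics, and any combination of these.
The gain is strict unless $s_*$ is constant in every bin.

If the near detector exposure is multiplied by $\Lambda$, then $c\to c/\Lambda$, so that $n_{c^2}\to n_{c^2}/\Lambda$ while $n_c$ and $n_{\dot c}$ are unchanged.
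By monotone convergence,
\begin{align}
  \lim_{\Lambda\to\infty}I_*=\int\! dx\,\frac{(\partial_\lambda n_c)^2}{n_c}.
\end{align}
The right side is the Fisher information of the complete far detector records when $R$ is known.
\emph{At large near detector exposure, the method reaches the Cram\'er--Rao bound, so even an analysis with a perfect generator cannot be asymptotically more precise.}

For several parameters, $s$ and $\dot c$ are vectors, and each component of $s$ is trained with Eq.~\eqref{eq:oscloss}.
The information matrix is $J^T\Sigma^{-1}J$, with $J=\int s\,n_{\dot c}^T$ and $\Sigma=\int v\,ss^T$.
It falls short of $I_*=\int n_{\dot c}n_{\dot c}^T/v$ by $\int v\,gg^T\ge0$, where $g=s_*-J^T\Sigma^{-1}s$.
The conclusions therefore carry over.

A solvable example shows how large the gain can be.
Let the survival probability be $1-A\sin^2(\phi/2)$, with $\phi=\Delta m^2L/2E$.
Take unoscillated events uniform over one period of $\phi$, treated as periodic, and add a known flat background equal to a fraction $B$ of the unoscillated rate.
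We model a fractional energy resolution $\rho$ near the dip at $\phi=\pi$ by Gaussian phase smearing of width $\pi\rho$, which multiplies $\cos\phi$ by $D=e^{-\pi^2\rho^2/2}$.

At $A=1$ the rate is $(u+D\cos\phi)/2$, with $u=1+2B$, and its derivative with respect to $A$ is $-(1-D\cos\phi)/2$.
The phase average of $1/(u+D\cos\phi)$ is $(u^2-D^2)^{-1/2}$.
For $\Lambda\to\infty$, the information on $A$ per unoscillated event is then
\begin{align}
  i(D)=\frac12\bigg[\frac{(1+u)^2}{\sqrt{u^2-D^2}}-u-2\bigg].
  \label{eq:toy}
\end{align}
Now suppose that the records distinguish classes of events with different $\rho$.
A fit to the reconstructed energy alone obtains $i$ evaluated at the mean of $D$, whereas $s_*$ obtains the mean of $i(D)$.
The latter is larger because $i$ is strictly convex; see Table~\ref{tab:gain}.
NOvA exploits this effect by sorting events into resolution quartiles~\cite{NOvA}.
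Equation~\eqref{eq:oscloss} finds the best possible sorting from the data.

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
Background $B$ & Energy only & Optimal $s_*$ & Exposure gain\\
\hline
0   & 4.43 & 7.15 & 61\%\\
1\% & 3.68 & 4.58 & 24\%\\
2\% & 3.19 & 3.64 & 14\%\\
\hline
\end{tabular}
\caption{Information on $A$ per unoscillated event at maximal mixing, from Eq.~\eqref{eq:toy}, for two equally populated classes with assumed resolutions of 5\% and 15\%. \emph{Both analyses use the same reconstructed energy, so the gain comes on top of that from energy regression.}}
\label{tab:gain}
\end{table}

\textbf{Dependence on flux modeling.---}A real beam is neither perfectly focused nor perfectly known, and the detector samples a finite set of positions.
Equation~\eqref{eq:match} will therefore hold only approximately.
We write the true virtual fluxes as
\begin{align}
  \Phi_a=[1+\epsilon(E)]\,\frac{\Pref}{E^2},\qquad
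  \frac{\Phi_b}{\Phi_a}=E\,[1+\eta(E)],
\end{align}
with $|\epsilon(E)|\le\bar\epsilon<1$ and $\av{\eta^2}=\bar\eta^2$.
The expected loss is now minimized by $\tilde f=n_b/n_a$.
Using $\av{E-f_*}_x=0$, we find
\begin{align}
  \tilde f-f_*=\frac{\av{\epsilon\,(E-f_*)}_x+\av{(1+\epsilon)\,\eta E}_x}{\av{1+\epsilon}_x}.
\end{align}
We apply the Cauchy--Schwarz inequality to each term in the numerator and take the norm.
Since $\int dx\,m\,\av{(E-f_*)^2}_x=\sigma_*^2$ and $\int dx\,m\,\av{\eta^2E^2}_x=\bar\eta^2$, it follows that \emph{for every interaction model,}
\begin{align}
  \|\tilde f-f_*\|\le\frac{\bar\epsilon\,\sigma_*+(1+\bar\epsilon)\,\bar\eta}{1-\bar\epsilon}.
  \label{eq:robust}
\end{align}

A flux error common to all positions cancels in $\eta$, whatever its energy dependence.
Its effect is thus suppressed by $\sigma_*$, and only angle-dependent errors enter at full strength.
In a scaling beam, let the flux be wrong by a factor $1+\delta(E,\theta)$, where at each energy $\delta$ has zero mean and rms at most $\bar\delta$ over the nominal distribution of $\theta$.
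This leaves $\Phi_b$ unchanged and multiplies $\Phi_a$ by $1+{\rm Cov}(\xi,\delta)$.
Hence $|\eta|\le\sqrt\kappa\,\bar\delta/(1-\sqrt\kappa\,\bar\delta)$, which for Eq.~\eqref{eq:numbers} is below 1\% if $\bar\delta=2\%$.

For $\bar\epsilon=10\%$, $\bar\eta=1\%$, and $\sigma_*=10\%$, Eqs.~\eqref{eq:pyth} and \eqref{eq:robust} guarantee $\sigma[\tilde f]\le10.3\%$.
This should be compared with the lower bound of 13.4\% obtained from Eq.~\eqref{eq:bias} for a DNN with a bias of the size reported in Ref.~\cite{KMMM}.

A known mismatch can be corrected further, even if it is large.
Take any two weights with $\Phi_a>0$, for example the indicators of just two detector positions, and adopt $E^2\Phi_a$ as the reference flux.
Then $\tilde f=\av{h(E)}_x$, where $h=\Phi_b/\Phi_a$.
Suppose that $h'\ge h_1>0$ and $|h''|\le h_2$ on the energy window.
Taylor's theorem about $f_*$ gives $|\tilde f-h(f_*)|\le\frac12h_2\av{(E-f_*)^2}_x$, so the estimator $\hat E=h^{-1}(\tilde f)$ satisfies
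\begin{align}
  |\hat E(x)-f_*(x)|\le\frac{h_2}{2h_1}\,\av{(E-f_*)^2}_x .
  \label{eq:second}
\end{align}
\emph{Two fluxes with a monotonic ratio thus suffice to reach the optimal estimator, up to terms of second order in the resolution.}

Errors in the angular dependence of the flux, such as those from horn focusing, are a known weakness of PRISM~\cite{LENS}.
In our case they make $h$ uncertain, but $h$ can also be obtained from the data.
Let $E_{\rm cal}(x)$ be the calorimetric energy, and define
\begin{align}
  \Delta(e)=\inf_{x:\,E_{\rm cal}(x)=e}\big[\hat E(x)-e\big].
\end{align}
As $\hat E(x)$ is a generalized mean of the true energies of events with record $x$, this is the mean missing energy of the most completely reconstructed events.
Because $h$ is continuous and increasing, the lower edge of the network output at fixed $E_{\rm cal}$ is
\begin{align}
  \hat h(e)\equiv\inf_{x:\,E_{\rm cal}(x)=e}\tilde f(x)=h\big(e+\Delta(e)\big).
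\end{align}
Any solution $e$ of $\hat h(e)=\tilde f(x)$ then obeys $e+\Delta(e)=\hat E(x)$.
If $|\Delta|\le\bar\Delta$ at all energies, it reproduces $\hat E(x)$ to within $\bar\Delta$ without a flux simulation.
The accuracy is set by the missing energy of the best class of events, and we need to know neither which class this is nor its cross section.
The argument is related to anchor points in learning with noisy labels~\cite{LiuTao} and to the low-$\nu$ method~\cite{Bodek}.

Several limitations remain.
We have not trained a network, and the values of $\sigma_*$, $\bar\eta$, and $I_*$ for DUNE require a numerical study.
That study must also check the monotonicity of $h$, which may fail where kaon decays dominate the flux.
Features that reveal the detector position, such as pile-up, must be kept out of $x$.
Backgrounds and differences between the near and far detectors need corrections, as in any PRISM analysis.
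Finally, the application to $\nu_e$ appearance, and hence to $CP$ violation, is exact only if the records have the same $R$ for both flavors, so lepton mass and response differences must be supplied separately.
Subject to these conditions, the full benefit of machine learning for energy reconstruction can be obtained without a model of the argon nucleus.

\end{document}
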